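\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}

\title[Discrete conformal mappings and the Cauchy--Pompeiu formula]{Convergence of discrete conformal mappings via the Cauchy--Pompeiu formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glickenstein and Sidbury extended the Rodin--Sullivan theorem on circle packings to barycentric discrete conformal maps between Riemannian surfaces. We give a short proof of their theorem. In isothermal coordinates the maps have small $\bar\partial$-derivative, and one application of the Cauchy--Pompeiu formula gives both the conformality of the limit and the convergence of the pullback metrics. We also make explicit some hypotheses that are used in the original proof but missing from the original statement.
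\end{abstract}

\maketitle

\section{Introduction}

Rodin and Sullivan \cite{RS} proved Thurston's conjecture that circle packing maps converge to the Riemann mapping, and Rodin \cite{Rodin} and He \cite{He} went on to study the convergence of their derivatives. Convergence theorems for vertex scaling are due to B\"ucking \cite{Bucking}, Luo--Sun--Wu \cite{LSW} and Lin--Liu \cite{LL}, among others. Glickenstein and Sidbury \cite{GS} gave a theorem for the general discrete conformal structures of \cite{GT}, with domain and range in Riemannian surfaces. This paper gives a simpler proof of that theorem.

Throughout, $(M,g)$ and $(\tilde M,\tilde g)$ are complete Riemannian surfaces, $\Omega\subset M$ and $\tilde\Omega\subset\tilde M$ are open, and $\Omega$ is connected. The two sets are exhausted by compact surfaces $\Omega_n$ and $\tilde\Omega_n$, with or without boundary, which carry discrete conformal geodesic triangulations. The map $\Phi_n:\Omega_n\to\tilde\Omega_n$ matches points with equal barycentric coordinates. The hypotheses are listed in Definition \ref{def:admissible}.

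\begin{theorem}\label{thm:main}
Let $\Phi_n$ be the barycentric discrete conformal maps of an admissible sequence for $(\Omega,\tilde\Omega)$. Then a subsequence converges uniformly on compact subsets of $\Omega$ to a smooth map $\Phi$. Unless $\Phi$ is a constant lying outside $\tilde\Omega$, it is conformal: $\Phi^*\tilde g=e^Fg$ for a smooth positive function $e^F$. If the sequence is proper, then along the same subsequence $\Phi_n^*\tilde g\to\Phi^*\tilde g$ in $L^\infty$ on compact subsets of $\Omega$.
\end{theorem}

This is \cite[Theorem 1]{GS}, with the hypotheses understood as they are used in its proof. In particular, the constant limit cannot occur under the lower bound on the conformal factors assumed in \cite[Proposition 38]{GS}. Some such care is needed, because the printed statement is false if read word for word. Remark \ref{rem:hypotheses} records the differences, and Section \ref{sec:discussion} gives counterexamples.

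The proof in \cite{GS} builds $e^F$ from the discrete data. It interpolates the ratios of the conformal factors, estimates the gradients of the interpolants on piecewise flat surfaces, transfers the resulting Lipschitz bounds to $M$ using \cite{DGW}, and applies the Arzel\`a--Ascoli theorem a second time. We avoid this construction and read $e^F$ off the limit map. The Cauchy--Pompeiu formula writes $\Phi_n$ locally as a holomorphic function plus an error that is negligible even in a difference quotient along one edge. The stretch factors of the edges therefore converge to $|d\Phi|$. The argument also shows that conformality of the limit does not depend on properness. We use no result of \cite{GS} or \cite{DGW}. The three classical facts that we quote are stated in the Appendix.

Several of the ideas are borrowed. The route from local rigidity through small distortion to a conformal limit is that of \cite{RS}; a recent $\bar\partial$ version appears in \cite{LL}. The use of a rate of rigidity to control derivatives goes back to \cite{Rodin,He}. Lemma \ref{lem:bary} is a weak form of estimates in \cite{DGW,DVW}. Proposition \ref{prop:distortion} and Theorem \ref{thm:maps} are shortened forms of steps in \cite{GS}, and an approach by Beltrami differentials is suggested, though not carried out, in \cite[Remark 37]{GS}.

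\section{Discrete conformal structures}

Let $T$ be a finite simplicial triangulation of a surface.

\begin{definition}
A \emph{discrete conformal structure} on $T$ is a choice of real weights $\alpha_v$ on the vertices and $\eta_{vw}$ on the edges. A \emph{conformal factor} is a function $f$ on the vertices for which the formula
\begin{equation}\label{eq:length}
\ell_{vw}^2=\alpha_ve^{2f(v)}+\alpha_we^{2f(w)}+2\eta_{vw}e^{f(v)+f(w)}
\end{equation}
gives the side lengths of nondegenerate Euclidean triangles. Lengths $\ell$ and $\tilde\ell$ that come from the same weights and from factors $f$ and $\tilde f$ are called \emph{discrete conformal}. We write $H=e^{\tilde f-f}$.
\end{definition}

Circle packing is the case $\alpha=\eta=1$, and vertex scaling is the case $\alpha=0$.

\begin{definition}
A triangle is \emph{$(\vartheta,\epsilon)$-full} if its sides have length at most $\epsilon$ and the Euclidean triangle with the same side lengths has area at least $\vartheta\epsilon^2/2$.
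\end{definition}

Each side of such a triangle has length at least $\vartheta\epsilon$. The Gram matrix of two sides of the Euclidean triangle has determinant at least $\vartheta^2\epsilon^4$ and trace at most $2\epsilon^2$, so its eigenvalues are at least $\vartheta^2\epsilon^2/2$.

\section{Riemannian barycentric coordinates}

\subsection{A single triangle}
Let $\Delta\subset\R^3$ be the standard simplex, with vertices $e_0,e_1,e_2$. For sufficiently close points $p_0,p_1,p_2\in M$, the \emph{barycentric map} $\Psi:\Delta\to M$ is the continuous map sending $\lambda$ to the unique minimizer of $\sum_k\lambda^kd(\cdot,p_k)^2$; see \cite{Karcher}. If the mutual distances of the $p_k$ are at most $r$, then the minimum is at most $r^2$. Hence $\Psi(\lambda)$ is within $r$ of some vertex, and within $2r$ of all three.

\begin{lemma}\label{lem:bary}
Suppose that $p=\Psi(\lambda)$ lies in a compact set $K\subset M$. If $r$ is small enough, then $\Psi$ is smooth near $\lambda$ and
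\[
|d\Psi_\lambda(e_j-e_i)|=(1+O(r))\,d(p_i,p_j).
\]
The required bound on $r$ and the implied constant depend only on $K$.
\end{lemma}

\begin{proof}
Put $Y_k(a)=\exp_a^{-1}p_k$, which is the gradient of $-\frac12d(\cdot,p_k)^2$. The minimizer solves $\sum_k\lambda^kY_k=0$. The map $(a,q)\mapsto\exp_a^{-1}q$ is smooth near the diagonal, and on the diagonal its covariant derivative in $a$ is $-I$. Thus $\nabla Y_k=-I+O(r)$ at $p$. By the implicit function theorem, $\Psi$ is smooth near $\lambda$ and
\[
(I+O(r))\,d\Psi_\lambda(e_j-e_i)=\exp_p^{-1}p_j-\exp_p^{-1}p_i .
\]
The right side has length $(1+O(r))\,d(p_i,p_j)$, because $\exp_p$ changes lengths by a factor $1+O(r)$ on the ball of radius $3r$.
\end{proof}

\subsection{Exhaustions of the domain and range}

\begin{definition}\label{def:exhaustion}
A \emph{generalized triangulated exhaustion} of $\Omega$ consists of numbers $\epsilon_n\downarrow0$ and compact surfaces $\Omega_n\subset M$ with geodesic triangulations $T_n$, whose barycentric maps form homeomorphisms $\Psi_n:|T_n|\to\Omega_n$. For each compact $K\subset\Omega$ there must be a $\vartheta>0$ such that, for large $n$, we have $K\subset\Omega_n$ and every triangle meeting $K$ is $(\vartheta,\epsilon_n)$-full.

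Given exhaustions of $\Omega$ and $\tilde\Omega$ with the same $T_n$ and with discrete conformal edge lengths, the \emph{barycentric discrete conformal maps} are the homeomorphisms $\Phi_n=\tilde\Psi_n\circ\Psi_n^{-1}$.
\end{definition}

\begin{remark}
In \cite[Definition 16]{GS}, fullness is asked of the triangles with a vertex in $K$. This is equivalent under the standing assumption of \cite[Section 3.2]{GS} that the longest edge shrinks to zero. The piecewise linear map in their definition of $\Phi_n$ is the identity of $|T_n|$, so we omit it.
\end{remark}

\section{Oscillation of the conformal factors}

Fix an exhaustion of $\Omega$ and conformal factors $f_n,\tilde f_n$ on $T_n$, and let $H_n=e^{\tilde f_n-f_n}$. A \emph{combinatorial disk of generation $m$ centered at $v$} is a subcomplex that contains $v$, is homeomorphic to a closed disk, and has all its boundary vertices at combinatorial distance $m$ from $v$.

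\begin{condition}[Local Discrete Conformal Rigidity, LDCR]\label{cond:ldcr}
There are numbers $s_m\downarrow0$ and $N_m$ such that
\begin{equation}\label{eq:ldcr}
|H_n(w)/H_n(v)-1|\le s_m
\end{equation}
whenever $n\ge N_m$, the vertex $v$ is the center of a combinatorial disk of generation $m$ in $T_n$, and $w$ is adjacent to $v$. The sequence is \emph{proper} if there is a constant $A$ such that, for all large $n$, this holds with $s_m=A/m$ for every $m$.
\end{condition}

For compact $K\subset\Omega$ put
\[
\delta_n=\delta_n(K)=\epsilon_n+\max|H_n(w)/H_n(v)-1|,
\]
where the maximum is over the oriented sides $vw$ of the triangles meeting $K$.

\begin{lemma}\label{lem:delta}
LDCR implies $\delta_n\to0$. For a proper sequence, $\delta_n=O(\epsilon_n)$.
\end{lemma}

\begin{proof}
Choose $R>0$ so that the closed $2R$-neighborhood of $K$ lies in $\Omega$ and $2R$ is less than the injectivity radius on $K$. Let $n$ be large, let $v$ be a vertex of a triangle containing a point $p\in K$, and let $1\le m\le R/\epsilon_n$. It is enough to find a disk of generation $m$ centered at $v$. Indeed, \eqref{eq:ldcr} then gives $\limsup\delta_n\le s_m$ for each $m$, and in the proper case we take $m=\lfloor R/\epsilon_n\rfloor$.

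Let $S$ be the union of the closed stars of the vertices at combinatorial distance less than $m$ from $v$. It lies within $(m+3)\epsilon_n<2R$ of $p$, hence in the ball $B(p,2R)\subset\Omega_n$, which is homeomorphic to the plane. The graph of $S$ is $2$-connected, since it is built from wheels, each sharing an edge with an earlier one. By Proposition \ref{prop:classical}(a), its outer face is bounded by a simple cycle. The vertices of this cycle are not interior points of $S$, so they are at distance exactly $m$ from $v$. The cycle and the triangles inside it form the required disk.
\end{proof}

\section{Convergence}

\begin{definition}\label{def:admissible}
Take generalized triangulated exhaustions of $\Omega$ and $\tilde\Omega$ with the same $T_n$ and $\epsilon_n$, whose edge lengths are discrete conformal with factors $f_n$ and $\tilde f_n$. They form an \emph{admissible sequence} if:
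\begin{enumerate}
\item LDCR holds;
\item on each compact subset of $\Omega$, the ratios $H_n$ are bounded above uniformly in $n$;
\item for some $x\in\Omega$, the points $\Phi_n(x)$ lie in a compact set $V\subset\tilde M$;
\item $\alpha_ve^{2f_n(v)}=O(\epsilon_n^2)$, uniformly for $v$ in each compact subset of $\Omega$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:hypotheses}
Conditions (1)--(3) are those of \cite[Definition 32]{GS}. The proof there also relies on the following, which we have made explicit.
\begin{enumerate}
\item[(a)] The proof of \cite[Lemma 28]{GS} multiplies inequalities by the separate terms of \eqref{eq:length}, and so assumes $\alpha,\eta\ge0$. In that case (4) is automatic, since $0\le\alpha_ve^{2f_n(v)}\le\ell_{vw}^2\le\epsilon_n^2$. Condition (4) also allows weights of either sign. Without it the theorem is false.
\item[(b)] The positivity of $e^F$ in \cite{GS} rests on a lower bound for $H_n$, assumed in \cite[Proposition 38]{GS}. We do not assume it. Either that bound or the normalization $V\subset\tilde\Omega$ excludes a constant limit, by Theorem \ref{thm:limit}. Otherwise a constant limit can occur.
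\item[(c)] The proof of \cite[Proposition 38]{GS} applies \eqref{eq:ldcr} with $m$ of order $1/\epsilon_n$ and no threshold $N_m$, and we have worded properness accordingly. With arbitrary thresholds, a rate for $s_m$ would say nothing on a compact set beyond $\delta_n\to0$. We use this wording only for the $L^\infty$ convergence.
\item[(d)] The arguments of \cite[Section 6]{GS} treat $\Omega$ as open and connected, and they give convergence of the pullback metrics along a subsequence.
\end{enumerate}
\end{remark}

Theorem \ref{thm:main} is the combination of Theorems \ref{thm:maps} and \ref{thm:limit}. We fix an admissible sequence for the rest of this section.

\subsection{Convergence of the maps}

\begin{proposition}\label{prop:distortion}
Let $K\subset\Omega$ and $\tilde K\subset\tilde M$ be compact, and let $n$ be large. Suppose that $p\in K$ and $\Phi_n(p)\in\tilde K$, and let $\sigma=[v_0,v_1,v_2]$ be a triangle containing $p$. Then $\Phi_n|_\sigma$ is smooth near $p$. With $H=H_n(v_0)$, the sides of $\sigma$ and the vectors $X\in T_pM$ satisfy
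\[
\tilde\ell_{ij}=(1+O(\delta_n))\,H\ell_{ij},\qquad
|d\Phi_n(X)|_{\tilde g}=(1+O(\delta_n))\,H|X|_g,
\]
uniformly in $p$, $\sigma$ and $X$.
\end{proposition}

\begin{proof}
By (4), the first two terms of \eqref{eq:length} are $O(\epsilon_n^2)$. So is the third, since $\ell_{ij}\le\epsilon_n$. Replacing $f_n$ by $\tilde f_n$ multiplies each term by $H^2(1+O(\delta_n))$. Hence $\tilde\ell_{ij}^2/H^2=\ell_{ij}^2+O(\delta_n\epsilon_n^2)$, and the first estimate follows from $\ell_{ij}\ge\vartheta\epsilon_n$.

By (2) we now have $\tilde\ell_{ij}=O(\epsilon_n)$, so Lemma \ref{lem:bary} applies in both surfaces with $r=O(\epsilon_n)$. At $\Psi_n^{-1}(p)$, the quadratic forms $\Psi_n^*g$ and $H^{-2}\tilde\Psi_n^*\tilde g$ therefore both take the value $\ell_{ij}^2+O(\delta_n\epsilon_n^2)$ on $e_j-e_i$. By polarization, both have matrix $G+O(\delta_n\epsilon_n^2)$ in the basis $e_1-e_0$, $e_2-e_0$, where $G$ is the Gram matrix of the Euclidean triangle with sides $\ell_{ij}$. The eigenvalues of $G$ are at least $\vartheta^2\epsilon_n^2/2$. So both forms are positive definite and their ratio is $1+O(\delta_n)$. This gives smoothness, by the inverse function theorem, and the second estimate.
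\end{proof}

\begin{theorem}\label{thm:maps}
A subsequence of $\{\Phi_n\}$ converges uniformly on compact subsets of $\Omega$.
\end{theorem}

\begin{proof}
Every compact subset of $\Omega$ lies in a connected finite union $U$ of open balls with $x\in U$ and $\bar U\subset\Omega$. There is an $L$ such that each point of $U$ is joined to $x$ by a path in $U$ of length at most $L$. Let $\Lambda-1$ bound $H_n$ on a compact neighborhood of $\bar U$. Let $W$ be the open $(\Lambda L+1)$-neighborhood of $V$, whose closure is compact by completeness.

For large $n$, Proposition \ref{prop:distortion} gives $|d\Phi_n|\le\Lambda$ in $U\cap\Phi_n^{-1}(W)$, on each triangle. The edges cut a geodesic segment into finitely many pieces, so $\Phi_n$ is locally $\Lambda$-Lipschitz on this open set. The image of one of our paths starts in $V$ and has length at most $\Lambda L$ for as long as it stays in $W$, so it never leaves $W$. Thus $\Phi_n(U)\subset W$, and $\Phi_n$ is locally $\Lambda$-Lipschitz on all of $U$. The Arzel\`a--Ascoli theorem and a diagonal argument finish the proof.
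\end{proof}

\subsection{The limit and the pullback metrics}

\begin{theorem}\label{thm:limit}
Suppose, after passing to a subsequence, that $\Phi_n\to\Phi$ uniformly on compact subsets of $\Omega$. Then $\Phi$ is smooth, and the following hold.
\begin{enumerate}
\item[(i)] If the sequence is proper, then $\Phi_n^*\tilde g\to\Phi^*\tilde g$ in $L^\infty$ on compact sets.
\item[(ii)] Either $\Phi^*\tilde g=e^Fg$ with $F$ smooth, or $\Phi$ is constant. In the second case the constant is not in $\tilde\Omega$, and on some compact set the $H_n$ have no uniform positive lower bound.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $p\in\Omega$ and take isothermal coordinates near $p$ and $\Phi(p)$, so that $g=\rho^2|dz|^2$ and $\tilde g=\tilde\rho^2|dz|^2$. Arrange that $p=0$ and that, for large $n$, the maps $\Phi_n$ send $K=\{|z|\le2\}\subset\Omega$ into a fixed compact part of the second chart. Being injective, each $\Phi_n$ preserves orientation throughout $K$ or reverses it throughout $K$. We treat the two kinds of indices separately and conjugate the second coordinate for the latter kind. So we may assume that orientation is preserved.

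The singular values of $d\Phi_n$ in these coordinates are $|\partial\Phi_n|\pm|\bar\partial\Phi_n|$. By Proposition \ref{prop:distortion} they are bounded and have ratio $1+O(\delta_n)$. Hence $\bar\partial\Phi_n=O(\delta_n)$. On the unit disk $\D$, the Cauchy--Pompeiu formula gives
\[
\Phi_n=h_n+E_n,\qquad
E_n(z)=-\frac1\pi\int_\D\frac{\bar\partial\Phi_n(\zeta)}{\zeta-z}\,dA(\zeta)=O(\delta_n),
\]
with $h_n$ holomorphic. By Lemma \ref{lem:delta}, $h_n\to\Phi$ uniformly on $\D$. So $\Phi$ is holomorphic, $h_n'\to\Phi'$ locally uniformly, and
\[
\Phi^*\tilde g=\kappa^2g,\qquad\text{where }\kappa=(\tilde\rho\circ\Phi)\,|\Phi'|/\rho .
\]

(i) Let $|q|\le1/2$, and let $z,w$ be the ends of a side of a triangle containing $q$. They are within $O(\epsilon_n)$ of $q$, and by fullness $t=|z-w|$ is comparable to $\epsilon_n$. If $\zeta$ is at distance $r$ from the nearer of $z$ and $w$, then it is at distance at least $\max(r,t/2)\ge(r+t)/3$ from the other. Using polar coordinates about the nearer point, we obtain
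\begin{equation}\label{eq:key}
\begin{split}
\left|\frac{E_n(z)-E_n(w)}{z-w}\right|
&\le C\delta_n\int_\D\frac{dA(\zeta)}{|\zeta-z|\,|\zeta-w|}\\
&\le12\pi C\delta_n\int_0^2\frac{dr}{r+t}
=O\Big(\delta_n\log\frac1{\epsilon_n}\Big).
\end{split}
\end{equation}
For a proper sequence this tends to zero, by Lemma \ref{lem:delta}. The difference quotient of $h_n$ is the mean of $h_n'$ over the segment $[z,w]$. Therefore
\[
\frac{\Phi_n(z)-\Phi_n(w)}{z-w}=\Phi'(q)+o(1)
\]
uniformly in $q$. The side has length $\ell=(\rho(q)+o(1))|z-w|$, and its image has length $\tilde\ell=(\tilde\rho(\Phi(q))+o(1))|\Phi_n(z)-\Phi_n(w)|$. So $\tilde\ell/\ell=\kappa(q)+o(1)$. By Proposition \ref{prop:distortion}, at $q$ we have
\[
\Phi_n^*\tilde g=(1+O(\delta_n))\,(\tilde\ell/\ell)^2g=(\kappa(q)^2+o(1))\,g,
\]
again uniformly. Finitely many disks $\{|q|<1/2\}$ cover any compact set, which proves (i).

(ii) We use Hurwitz's argument. If $\Phi$ is not constant on $\D$, let $k\ge1$ be the order of the zero of $\Phi-\Phi(0)$ at $0$. On a small circle about $0$ this function has winding number $k$, and hence so does $\Phi_n-\Phi_n(0)$ for large $n$. The latter traces a simple closed curve, so $k=1$. Thus at each point of $\Omega$, either $d\Phi\ne0$ or $\Phi$ is constant nearby. These conditions are open and mutually exclusive, so one of them holds on all of $\Omega$. In the first case we take $e^F=\kappa^2$.

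If $\Phi$ is constant, then the area of $\Phi_n(\D)$ tends to zero. Since $\Phi_n$ is injective, Proposition \ref{prop:distortion} gives triangles $\sigma_n$ meeting $\D$ on which $H_n\to0$ and $\tilde\ell/\ell\to0$. If the constant were in $\tilde\Omega$, the triangles $\Phi_n(\sigma_n)$ would meet a fixed compact subset of $\tilde\Omega$. They would then be $(\tilde\vartheta,\epsilon_n)$-full for some $\tilde\vartheta>0$, and $\tilde\ell\ge\tilde\vartheta\epsilon_n\ge\tilde\vartheta\ell$, a contradiction.
\end{proof}

\begin{remark}
Properness was used only to make \eqref{eq:key} tend to zero. So in its definition the rate $s_m=A/m$ can be relaxed to $s_m=o(1/\log m)$. The possibility of a weaker assumption was raised in \cite[Remark 33]{GS}.
\end{remark}

\section{Discussion}\label{sec:discussion}

The following examples support Remark \ref{rem:hypotheses} and are not part of the proof. A \emph{grid} means a square grid cut along parallel diagonals.

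\emph{Condition (4) cannot be dropped.} Take a finite triangulation $T$ in the plane $\{x_3=0\}\subset\R^3$, and project its vertices to the plane $\{x_3=kx_1\}$ from a distant point $o=(0,0,-t)$. Write $\tilde v$ for the image of $v$. By the law of cosines, the two triangulations are discrete conformal, with
\[
\alpha_v=1,\qquad\eta_{vw}=-\cos\angle vow,\qquad e^{f(v)}=|v-o|,\qquad e^{\tilde f(v)}=|\tilde v-o|.
\]
As $t\to\infty$, we have $H\to1$ and the map tends to vertical projection, which stretches one direction by $\sqrt{1+k^2}$. Adding a constant to $\tilde f$ rescales the image. So every map $(x_1,x_2)\mapsto(ax_1,bx_2)$ with $a>b>0$ is a limit of discrete conformal maps on $T$ with $H\to b$. We may require $|H(w)/H(v)-1|\le1/N$ on all edges, where $N$ is the number of vertices. This gives \eqref{eq:ldcr} with $s_m=1/m$ for every $m$.

Apply this with $a=2$ and $b=1$ to the grid of spacing $1/n$ on $[-n,n]^2$, taking $\epsilon_n=3/n$. The result is a proper sequence for $(\R^2,\R^2)$ that satisfies (1)--(3). Its limit $(2x_1,x_2)$ is not conformal.

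\emph{Constant limits occur.} Let $\Omega=\tilde\Omega$ be the upper half-plane. For $n\ge2$, let $Q_n=[-n,n]\times[1/n,n]$ carry the grid of spacing $n^{-4}$, and let $L_n$ be multiplication by $n^{-3}$. Put $\Omega_n=Q_n\sqcup L_n^{-1}Q_n$ and $\tilde\Omega_n=L_nQ_n\sqcup Q_n$, with the transported grids and $\epsilon_n=2n^{-4}$. Then $\Phi_n=L_n$ is a vertex scaling with $H_n=n^{-3}$. The sequence is proper and admissible, and $\Phi_n^*\tilde g\to0$.

If we use instead $L_n(x_1,x_2)=(nx_1,n^{-3}x_2)$, approximated as in the first example, then (1)--(3) hold with $x=(0,1)$, while $\Phi_n(1,1)\to\infty$. So without (4) there need not even be a convergent subsequence.

\emph{The conclusion does not extend to boundary points of $\Omega$.} Let $\Omega=\tilde\Omega=\Omega_n$ be a closed equilateral triangle, cut into $n^2$ equal triangles. Apply the vertex scaling with $H_n=4$ at one corner and $H_n=1$ elsewhere. No interior vertex is adjacent to the corner, so (1)--(4) and properness hold. But $\Phi_n$ doubles exactly two sides of the corner triangle for every $n$. Hence $\Phi_n^*\tilde g$ does not approach a multiple of $g$ in $L^\infty(\Omega)$.

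\section{Appendix}

These are the classical results quoted above.

\begin{proposition}\label{prop:classical}\
\begin{enumerate}
\item[(a)] In a finite $2$-connected plane graph, every face is bounded by a simple cycle \cite[Section 4.2]{Diestel}.
\item[(b)] Every point of a smooth Riemannian surface has a smooth chart in which the metric is $\rho^2|dz|^2$ with $\rho>0$ \cite{Chern}.
\item[(c)] (Cauchy--Pompeiu formula.) If $u$ is a complex-valued Lipschitz function on a neighborhood of $\bar\D$, then for $z\in\D$,
\[
u(z)=\frac1{2\pi i}\int_{\partial\D}\frac{u(\zeta)}{\zeta-z}\,d\zeta-\frac1\pi\int_\D\frac{\bar\partial u(\zeta)}{\zeta-z}\,dA(\zeta).
\]
\end{enumerate}
\end{proposition}

For $C^1$ functions, (c) is \cite[Theorem 1.2.1]{Hormander}. The Lipschitz case follows by mollification and dominated convergence.

\end{document}
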